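\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Ciid}{C_{i.i.d.}}

\title{On removing feedback from Gaussian multi-hop networks one relay at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern, Farnia and \"Ozg\"ur proved that every Gaussian relay network with unicast traffic has a directed acyclic subnetwork whose capacity is within a bounded gap of its own. The heart of their result is that all cycles can be broken without changing the cutset bound evaluated under i.i.d.\ inputs. In this paper, we give a short, direct proof. Take a relay out of the network, find a minimum cut of what remains, put the relay back between the two sides, and delete every link that points backward. The relay then lies on no cycle, and a single entropy inequality shows that the i.i.d.\ cutset bound is unchanged. Doing this once for each relay proves the theorem. The same argument gives the corresponding results for multiple-access and broadcast traffic.
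\end{abstract}

\section{Introduction}
Feedback does not raise the capacity of a memoryless point-to-point channel \cite{Shan56}, and it gives only a bounded gain in the Gaussian multiple access channel \cite{Ozarow84}. In the Gaussian interference channel the gain can be unbounded \cite{SuhTse11}. In a multi-hop network any cycle can carry feedback, so the natural question is how much capacity is lost when enough links are switched off to leave no cycle. Chern, Farnia and \"Ozg\"ur \cite{CFO} showed that, for unicast traffic and a suitable choice of links, the loss is bounded in terms of the number of antennas alone. Capacity was already known to be close to the cutset bound under i.i.d.\ Gaussian inputs \cite{ADT11,LKEC11}. Their main step was to find an acyclic subnetwork for which this bound is exactly that of the original network.

For a wired network, such a subnetwork is obtained by cancelling the cycles of a maximum flow. In a wireless network the value of a cut is not a sum over links, and deleting a link can move it either way. For instance, a $2\times 2$ channel matrix with equal entries has rank one, and setting one entry to zero raises the rank to two. The proof in \cite{CFO}, the only earlier one we know of, searches each cycle for a link whose deletion neither raises nor lowers the minimum cut. It treats bidirected links and longer cycles separately, and refutes five cases by contradiction, two of them by induction around the cycle.

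In this paper, we work with a node instead of a cycle. A minimum cut of the network \emph{without} a relay $v$ tells us which nodes should come before $v$ and which after it. We show that all links violating this order can be deleted at once. The proof compares an arbitrary cut with this one fixed cut, and so never needs to know whether a deletion raises or lowers a cut value.

The tools are standard. Uncrossing cuts by submodularity is also the tool of \cite{CFO}, which takes the submodularity of the cut function from Parvaresh and Etkin \cite{PE}. We use the two-set form of this inequality, which comes from Schrijver's linking systems \cite{Schrijver79}. That form was used to build flows in layered relay networks by Goemans, Iwata and Zenklusen \cite{GIZ12} and, for mutual information, by Raja and Viswanath \cite{RV}. We include its short proof and need no flow theorem. Removing one element and splitting along a minimum separator of the rest is a device familiar from proofs of Menger's theorem, such as G\"oring's \cite{Goring00}. The contribution here is Lemma~\ref{lem:main} and the proof it yields; the theorems themselves are those of \cite{CFO}.

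Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the results. The proofs are in Sections~\ref{sec:unicast} and \ref{sec:macbc}, and Section~\ref{sec:discuss} concludes.

\section{Model}\label{sec:model}
A Gaussian network $G$ has a finite node set $V$. Node $v$ transmits $X_v\in\mathbb{C}^{M_v}$ under an average power constraint $P>0$ and receives
\[
Y_v=\sum_{u\in V}H_{vu}X_u+Z_v\in\mathbb{C}^{N_v},
\]
where the noises $Z_v\sim\mathcal{CN}(0,I)$ are independent. We write $M=\sum_{v}(M_v+N_v)$ for the total number of antennas. Logarithms are to base $2$.

There is a \emph{link} from $u$ to $v$ if $H_{vu}\neq0$, and \emph{deleting} it means setting $H_{vu}=0$. A \emph{subnetwork} is obtained by deleting links. It is \emph{acyclic} if it has no directed cycle of any length, so in particular it has no bidirected link.

We consider three kinds of traffic.
\begin{itemize}
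\item Unicast: a source $s$ sends a message to a destination $d$, and the other nodes are \emph{relays}. The capacity is $C(G)$.
\item Multiple-access: sources $s_1,\dots,s_n$ send independent messages to $d$.
\item Broadcast: $s$ sends independent messages to destinations $d_1,\dots,d_n$.
\end{itemize}
In the last two cases $C(G)$ is the capacity region, a set of nonnegative tuples $R=(R_1,\dots,R_n)$. We write $R-g$ for the tuple with entries $\max(R_i-g,0)$.

\section{Main Results}\label{sec:main}
\begin{theorem}[\cite{CFO}]\label{thm:unicast}
Every Gaussian network $G$ with unicast traffic has an acyclic subnetwork $\tilde G$ with
\[
C(G)-g_1\le C(\tilde G)\le C(G)+g_1,
\]
where $g_1\le 3.3M$ does not depend on the channel gains or on $P$.
\end{theorem}
\smallbreak

Let the inputs $X_v\sim\mathcal{CN}(0,(P/M_v)I)$ be independent, and define
\[
f(G;S)=I(X_S;Y_{S^c}\mid X_{S^c}),\qquad \Ciid(G)=\min_{S\subseteq V:\ s\in S,\ d\notin S}f(G;S).
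\]
The substance of the theorem is the following exact statement, which we prove from first principles in Section~\ref{sec:unicast}.

\smallbreak
\begin{proposition}\label{prop:unicast}
Every Gaussian network $G$ with unicast traffic has an acyclic subnetwork $\tilde G$ with $\Ciid(\tilde G)=\Ciid(G)$.
\end{proposition}
\smallbreak

To pass from $\Ciid$ to capacity we use the same standard approximation as \cite{CFO}.

\smallbreak
\begin{theorem}[{\cite[Theorem 4]{LKEC11}, \cite[Lemma 6.6]{ADT11}}]\label{thm:approx}
Every Gaussian network $G$ with unicast traffic satisfies
\[
\Ciid(G)-g_2\le C(G)\le \Ciid(G)+g_3,
\]
where $g_2\le1.3M$ and $g_3\le 2M$ depend only on the numbers of antennas.
\end{theorem}
\smallbreak

For $\tilde G$ as in Proposition~\ref{prop:unicast}, both $C(G)$ and $C(\tilde G)$ lie in the interval $[\Ciid(G)-g_2,\ \Ciid(G)+g_3]$. This proves Theorem~\ref{thm:unicast} with $g_1=g_2+g_3$. Since the constants in the literature vary with the channel model, the Appendix checks Theorem~\ref{thm:approx} for ours. That routine computation in fact allows $g_1=M$.

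\bigbreak
For the other two kinds of traffic, the subnetwork may depend on the rate tuple.

\smallbreak
\begin{theorem}[\cite{CFO}]\label{thm:macbc}
Let $G$ have multiple-access or broadcast traffic, and let $R\in C(G)$. Then $R-g\in C(\tilde G)$ for some acyclic subnetwork $\tilde G$. Here $g$ does not depend on the channel gains or on $P$, with $g\le3.3M$ for multiple-access traffic and $g=O(M\log M)$ for broadcast traffic.
\end{theorem}
\smallbreak

Now $\Ciid(G)$ denotes the set of nonnegative tuples $R$ such that
\begin{align}
\sum_{i:\,s_i\in S}R_i&\le f(G;S)\quad\text{whenever } d\notin S &&\text{(multiple-access)},\label{eq:mac}\\
\sum_{i:\,d_i\notin S}R_i&\le f(G;S)\quad\text{whenever } s\in S &&\text{(broadcast)}.\label{eq:bc}
\end{align}

\begin{proposition}\label{prop:macbc}
For either kind of traffic and every $R\in\Ciid(G)$, there is an acyclic subnetwork $\tilde G$ with $R\in\Ciid(\tilde G)$.
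\end{proposition}
\smallbreak

We prove this in Section~\ref{sec:macbc}. The known approximations, in the form in which \cite{CFO} uses them, are as follows.

\smallbreak
\begin{theorem}[\cite{ADT11,LKEC11,KRV12}]\label{thm:approx2}
For either kind of traffic, $R\in C(G)$ implies $R-g_3\in\Ciid(G)$, and $R\in\Ciid(G)$ implies $R-g'\in C(G)$. The constants depend only on the numbers of antennas. They satisfy $g_3\le2M$ \cite[Lemma 6.6]{ADT11}, $g'\le1.3M$ for multiple-access traffic \cite[Theorem 4]{LKEC11}, and $g'=O(M\log M)$ for broadcast traffic \cite[Theorem 1 and its multi-antenna extension]{KRV12}.
\end{theorem}
\smallbreak

Given $R\in C(G)$, apply Proposition~\ref{prop:macbc} to $R-g_3$, and then apply the second implication in $\tilde G$. This proves Theorem~\ref{thm:macbc} with $g=g_3+g'$.

\section{Unicast Networks}\label{sec:unicast}
We need to evaluate cuts that leave out a node. With the independent Gaussian inputs above, define the \emph{value} of a pair of disjoint sets $A,B\subseteq V$ by
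\[
\rho(G;A,B)=I(X_A;Y_B\mid X_{A^c}),
\]
so that $f(G;S)=\rho(G;S,S^c)$. It has two properties.
\begin{enumerate}
\item $\rho(G;A,B)$ depends only on the links from $A$ to $B$.
\item For any two such pairs $(S,T)$ and $(A,B)$,
\[
\rho(G;S,T)+\rho(G;A,B)\ \ge\ \rho(G;S\cap A,\,T\cup B)+\rho(G;S\cup A,\,T\cap B).
\]
\end{enumerate}
The first holds because, given $X_{A^c}$, the contribution of all other transmitters can be subtracted from $Y_B$. For the second, independence of the inputs and the noises gives
\[
\rho(G;A,B)=h(X_{A^c},Y_B)-\sum_{u\notin A}h(X_u)-\sum_{u\in B}h(Z_u),
\]
where all the entropies are finite. The two sums contribute equally to both sides of the inequality. What remains is the submodularity of joint entropy, applied to the collections $(X_{S^c},Y_T)$ and $(X_{A^c},Y_B)$.

\subsection{Removing the cycles through one relay}
A \emph{cut of $G$} is a partition $(S,T)$ of $V$ with $s\in S$ and $d\in T$. For a relay $v$, a \emph{cut of $G-v$} is such a partition of $V\setminus\{v\}$.

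\smallbreak
\begin{lemma}\label{lem:main}
Let $v$ be a relay and let $(A,B)$ be a cut of $G-v$ of minimum value. Form $G'$ from $G$ by deleting every link from $B\cup\{v\}$ to $A\cup\{v\}$. Then $v$ lies on no cycle of $G'$, and $\Ciid(G')=\Ciid(G)$.
\end{lemma}

\begin{IEEEproof}
In $G'$, a walk that leaves $v$ enters $B$ and stays there. So $v$ lies on no cycle.

Call a pair $(S,T)$ \emph{safe} if $S\subseteq A$ or $T\subseteq B$. Deleted links start outside $A$ and end outside $B$, so by Property 1 a safe pair has the same value in $G$ and in $G'$. It therefore suffices to show that each of the two networks has a safe minimum cut.

Let $K$ be either network and let $(S,T)$ be a minimum cut of $K$. Apply Property 2 in $K$. The three pairs other than $(S,T)$ are safe, so they can be evaluated in $G$:
\[
\rho(K;S,T)+\rho(G;A,B)\ \ge\ \rho(G;S\cap A,\,T\cup B)+\rho(G;S\cup A,\,T\cap B).
\]
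One pair on the right is a cut of $G-v$ (the first if $v\in S$, the second if $v\in T$), so its value is at least $\rho(G;A,B)$. Hence the other pair has value at most $\rho(K;S,T)$. That pair is a safe cut of the whole network, so it is a safe minimum cut of $K$.
\end{IEEEproof}

\subsection{Removing all cycles}
\begin{IEEEproof}[Proof of Proposition~\ref{prop:unicast}]
Delete all links entering $s$ or leaving $d$. By Property 1 this changes no cut value, and now neither $s$ nor $d$ lies on a cycle. Then apply Lemma~\ref{lem:main} to each relay in turn, always in the current network. Every step preserves $\Ciid$, and deleting links never creates a cycle. At the end no node lies on a cycle.
\end{IEEEproof}

\section{Multiple Access and Broadcast Networks}\label{sec:macbc}
Give each node $u$ a real weight $w(u)$, write $w(S)=\sum_{u\in S}w(u)$, and let
\[
\mu(G)=\min_{S\subseteq V}\bigl(f(G;S)-w(S)\bigr).
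\]
In Section~\ref{sec:unicast}, replace the value $\rho(G;A,B)$ by $\rho(G;A,B)-w(A)$, and let cuts be arbitrary partitions, with no condition on terminals and with empty parts allowed. Properties 1 and 2 still hold, because $w(S)+w(A)=w(S\cap A)+w(S\cup A)$. The proof of Lemma~\ref{lem:main} now applies word for word to any node $v$, with $\mu$ in place of $\Ciid$. Applying it to every node in turn gives an acyclic subnetwork $\tilde G$ with $\mu(\tilde G)=\mu(G)$.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:macbc}]
For multiple-access traffic, put weight $R_i$ on $s_i$ and $-\sum_iR_i$ on $d$. For broadcast traffic, put weight $\sum_iR_i$ on $s$ and $-R_i$ on $d_i$. All other nodes get weight zero. For the sets $S$ appearing in \eqref{eq:mac} or \eqref{eq:bc}, the left-hand side there is $w(S)$. For all other sets, $w(S)\le0$. Since $f\ge0$, a subnetwork $K$ of $G$ satisfies $R\in\Ciid(K)$ if and only if $\mu(K)\ge0$. Thus $\mu(\tilde G)=\mu(G)\ge0$ gives $R\in\Ciid(\tilde G)$.
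\end{IEEEproof}

\smallbreak
\begin{remark}
Examples in \cite{CFO} show that $\tilde G$ cannot in general be chosen independently of $R$, and that the analogous statements for multicast and multiple unicast traffic are false.
\end{remark}

\section{Concluding Discussion}\label{sec:discuss}
In this paper, we obtained the acyclic subnetwork of \cite{CFO} by placing each relay between the two sides of a minimum cut of the other nodes. The proof is also an algorithm. For unicast traffic it makes $|V|-2$ minimum cut computations, however many links and cycles there are, and each is a submodular minimization of the kind studied in \cite{PE}.

Only Properties 1 and 2 enter the argument. It therefore applies unchanged to wired networks, where $\rho$ is a sum of link capacities, and to linear deterministic networks \cite{ADT11}, where $\rho$ is the rank of a submatrix.

\appendix[The constants in Theorem~\ref{thm:approx}]
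The following standard estimates give $g_3=\sum_vM_v$ and $g_2=\sum_vN_v$. Fix $S$ with $s\in S$ and $d\notin S$. Let $Q$ be the covariance of $X_S$ under the i.i.d.\ inputs, let $H$ be the channel matrix from $S$ to $S^c$, and put $F=HQ^{1/2}$. Then $f(G;S)=\log\det(I+FF^*)$.

\emph{Upper bound.} The cutset bound \cite[Ch.~18--19]{EGK11} states that $C(G)\le\sup\min_SI(X_S;Y_{S^c}\mid X_{S^c})$, where the supremum is over joint input distributions meeting the power constraints. For such a distribution, the covariance $\Sigma$ of $Q^{-1/2}X_S$ has size $m=\sum_{v\in S}M_v$ and trace at most $m$. So $D=I+\Sigma$ has $\det D\le2^m$ by the AM--GM inequality. Since Gaussian vectors maximize entropy and $D^{-1}\preceq I$,
\begin{align*}
I(X_S;Y_{S^c}\mid X_{S^c})&\le\log\det(I+FDF^*)\\
&=\log\det(D^{-1}+F^*F)+\log\det D\ \le\ f(G;S)+m.
\end{align*}

\emph{Lower bound.} The noisy network coding bound (\cite[Theorem 1]{LKEC11}; see \cite[Ch.~18--19]{EGK11} for its single-source and Gaussian forms) states that
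\[
C(G)\ge\min_S\Bigl[I(X_S;\hat Y_{S^c},Y_d\mid X_{S^c})-I(Y_S;\hat Y_S\mid X_V,\hat Y_{S^c},Y_d)\Bigr]
\]
for independent inputs meeting the power constraints and independent test channels $p(\hat y_v\mid y_v,x_v)$. Take the i.i.d.\ inputs and $\hat Y_v=Y_v+\hat Z_v$ with independent $\hat Z_v\sim\mathcal{CN}(0,I)$. The first term is at least $\log\det(I+\frac12FF^*)\ge f(G;S)-\sum_{v\notin S}N_v$. The second equals $I(Z_S;Z_S+\hat Z_S)=\sum_{v\in S}N_v$. Hence $C(G)\ge\Ciid(G)-\sum_vN_v$.

\end{document}
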